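\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\css}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The exact Blaschke-type condition]
{The exact Blaschke-type condition and Lieb--Thirring bounds
for complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the zero sets of analytic functions on the unit disk with
$\log|f(z)|\le K(1-|z|)^{-p}\dist(z,E)^{-q}$, for all $p,q\ge0$ and every
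closed subset $E$ of the circle, by a Blaschke-type condition which is both
necessary and sufficient. The description holds for a wide class of non-radial
majorants. It gives the exact range of exponents in the theorem of Borichev,
Golinskii and Kupin. It also extends the Lieb--Thirring inequality for complex
Jacobi matrices from $\css_p$-perturbations with $p\ge3/2$ to all $p>1$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper has two parts. The first determines the zero sets of analytic
functions on the unit disk $\bd$ under a growth restriction which need not be
radial. The second applies the result to the eigenvalues of complex Jacobi
matrices.

Write $\ca(\bd)$ for the analytic functions on $\bd$, and $Z_f$ for the sequence
of zeros of $f$, repeated according to multiplicity. For a nonempty closed
subset $E$ of the unit circle $\bt$ put $d_E(z)=\dist(z,E)$. Borichev, Golinskii
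and Kupin \cite{bgk1} studied the functions $f\in\ca(\bd)$ with
\begin{equation}\label{class}
|f(0)|=1,\qquad \log|f(z)|\le\frac{K}{(1-|z|)^p\,d_E(z)^q},
\end{equation}
where $p,q\ge0$. For finite $E$ and every $\ep>0$ they proved that
\begin{equation}\label{bgk}
\sum_{z\in Z_f}(1-|z|)^{p+1+\ep}\,d_E(z)^{(q-1+\ep)_+}\le CK,
\end{equation}
and that the first exponent can be taken equal to $1$ if $p=0$. This was
extended to closed sets and to other majorants by Favorov--Golinskii
\cite{fg1,fg2,fg3} and in \cite{bgk2}; see also Amar \cite{am}. The conditions
found in these papers are necessary. We give one which is also sufficient.

Call a continuous function $M:\bd\to(0,\infty)$ \emph{admissible} if there are
$A,a\ge1$ such that
\begin{equation}\label{adm}
M(z)\le A\Bigl(1+\frac{|z-\z|}{1-|z|}\Bigr)^aM(\z),\qquad z,\z\in\bd.
\end{equation}
The functions $1/d_E(z)$, $1/(1-|z|)$ and $d_E(z)/(1-|z|)$ are admissible by the
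triangle inequality. Sums, products and positive powers of admissible functions
are admissible. In particular, this covers all majorants in
\cite[Theorems 0.1--0.3]{bgk1}.

Let $\ch$ be the set of Borel functions $h:\bt\to(0,1]$ with $\inf h>0$. Denote
by $m$ the normalized Lebesgue measure on $\bt$, and by $Ph$ the Poisson
integral of $h$. For $h\in\ch$ and a sequence $Z$ in $\bd\setminus\{0\}$ set
\begin{gather*}
\ce_M(h)=\int_\bt M\bigl((1-h(\xi))\xi\bigr)\,dm(\xi),\\
\|Z\|_M=\sup_{h\in\ch}\ \frac1{\ce_M(h)}
\sum_{z\in Z:\ Ph(z)\le1-|z|}\log\frac1{|z|}.
\end{gather*}

\begin{theorem}\label{t1}
Let $M$ be admissible. A sequence $Z$ in $\bd\setminus\{0\}$ is the zero
sequence of a function $f\in\ca(\bd)$ with $|f(0)|=1$ and $\log|f|\le KM$ for
some $K\ge0$ if and only if $\|Z\|_M<\infty$. The infimum of such $K$ lies
between $C^{-1}\|Z\|_M$ and $C\|Z\|_M$, where $C=C(A,a)$.
\end{theorem}

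For $M=1$ this is the Blaschke condition. For the class \eqref{class}, with any
closed $E$ and any $p,q\ge0$, the zero sequences are precisely those for which
\begin{equation}\label{crit}
\sum_{z\in Z:\ Ph(z)\le1-|z|}(1-|z|)\le
{\rm const}\int_\bt\frac{dm}{h^p\,(h+d_E)^q},\qquad h\in\ch.
\end{equation}
Thus every part of a zero sequence is again a zero sequence.

Geometric descriptions were known for particular majorants. They are due to
Korenblum \cite{ko} and Seip \cite{se} for logarithmic and slowly growing radial
majorants, to Shamoyan \cite{sh} for radial majorants of order greater than one,
and to Shamoyan--Rodikova \cite{shr} for functions of the distance to a finite
set. We know of no such description for \eqref{class} with $0<p\le1$, even when
$q=0$. There are also general criteria of an implicit kind, in terms of harmonic
majorants (Luecking \cite{lu}) or of Jensen and representing measures and their
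potentials (Khabibullin \cite{kh}, see also \cite{khkh}).

The next two theorems tell which weights can stand in \eqref{bgk}. We write
$m_2$ for area measure.

\begin{theorem}\label{t2}
Let $E$ be closed, $p>0$, $q\ge0$, and let $\omega(z)=(1-|z|)^{1+\ep}/W(z)$,
where $\ep>0$ and $W$ is admissible. Then \eqref{class} implies
\begin{equation}\label{weight}
\sum_{z\in Z_f}\omega(z)\le
CK\int_\bd\frac{\omega(z)\,dm_2(z)}{(1-|z|)^{p+2}\,d_E(z)^q}.
\end{equation}
There is a single function $f$ satisfying \eqref{class} for which the series
and the integral are comparable for each such weight $\omega$.
\end{theorem}

The weights $(1-|z|)^\alpha d_E(z)^\beta$ with $\alpha>1$, $\alpha+\beta>1$ are
allowed here. Suppose, for instance, that $m\{d_E<t\}=O(t^\varkappa)$. Then
\eqref{bgk} holds with the second exponent $\max\{q-\varkappa,-p\}$, in place of
the exponent $(q-\varkappa+\ep)_+$ of \cite{bgk2}.

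\begin{theorem}\label{t3}
Let $E$ be finite, $p>0$, $q\ge0$, and let $\alpha,\beta$ be real. The series
$\sum_{z\in Z_f}(1-|z|)^\alpha d_E(z)^\beta$ converges for all $K$ and all $f$
satisfying \eqref{class} if and only if
$$
\alpha>p+1,\qquad\alpha+\beta>p+q,\qquad\alpha+\beta\ge1.
$$
In this case its sum is at most $C(\alpha,\beta,p,q,E)K$.
\end{theorem}

The necessity in Theorem \ref{t1} comes from Jensen's formula in a subdomain.
Poisson integrals were used in a related way in \cite{fg1,fg3} to estimate
Green's functions. For the sufficiency we start from the Hahn--Banach duality
with representing measures, as in \cite{kh}. The main work is to control the
potential of an arbitrary such measure by the test functions $h$. We do it level
by level, in the spirit of Maz'ya's capacitary strong type inequality \cite{ma}.

We put $\delta(z)=1-|z|$, $\bd_r=\{|z|<r\}$ and $\bc_+=\{\im w>0\}$, and
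$B(z,r)$ is the open disk with center $z$ and radius $r$. The Poisson kernel and
Green's function of $\bd$ are $P(\z,\xi)=(1-|\z|^2)/|\xi-\z|^2$ and
$G(z,\z)=\log|(1-\bar\z z)/(z-\z)|$. The letters $C,c$ stand for positive
constants whose values may vary.

Section \ref{s1} contains the proofs of the three theorems. Jacobi matrices are
treated in Section \ref{s2}.

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s1}

In the proof of Theorem \ref{t1} all constants depend only on $A$ and $a$. By
\eqref{adm}, an admissible function is bounded away from zero, and
\begin{equation}\label{doub}
M\bigl((1-\rho/L)\xi\bigr)\le AL^aM\bigl((1-\rho)\xi\bigr),\qquad
0<\rho\le1\le L,\quad\xi\in\bt.
\end{equation}
Using $h/L$ in the definition of $\|Z\|_M$, we get for $h\in\ch$ and $L\ge1$
\begin{equation}\label{scaled}
\sum_{z\in Z:\ Ph(z)\le L\delta(z)}\log\frac1{|z|}\le AL^a\|Z\|_M\,\ce_M(h).
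\end{equation}

\begin{lemma}\label{l1}
Let $h\in\ch$ and $Ph(z)\le4\delta(z)$. With an absolute constant $C_0$, the set
$$
X(z)=\{\xi\in\bt:\ |\xi-z|\le C_0\delta(z),\ h(\xi)\le16\delta(z)\}
$$
has harmonic measure at least $1/2$ at $z$, and $m(X(z))\ge\delta(z)/4$. For
$\xi\in X(z)$ we have $M(z)\le CM((1-h(\xi))\xi)$.
\end{lemma}

\begin{proof}
The set $\{h>16\delta(z)\}$ has harmonic measure at most $1/4$ by Chebyshev's
inequality. So does $\{|\xi-z|>C_0\delta(z)\}$ if $C_0$ is large. The bound for
$m(X(z))$ follows from $P(z,\xi)\le2/\delta(z)$, and the last claim from
\eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}: necessity]
Fix $h\in\ch$ and put $g(\xi)=M((1-h(\xi))\xi)$. Let $\Phi$ be an analytic
function on $\bd$ with $|\Phi(z)|=|z|e^{Ph(z)/2}$, and let
$\Omega=\{|\Phi|<1\}$. Since $\inf h>0$, the set $\Omega$ is relatively compact
in $\bd$. So $\Phi$ maps each component of $\Omega$ properly onto $\bd$. As
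$\Phi$ has just one zero, which is simple, it is a conformal map of $\Omega$
onto $\bd$.

On $\partial\Omega$ we have $2\log(1/|z|)=Ph(z)\le1$. Hence $|z|>1/2$ and
$Ph(z)\le4\delta(z)$ there. By Lemma \ref{l1}, $\log|f|\le KM\le CK\,Pg$ on
$\partial\Omega$, and the maximum principle gives $\log|f|\le CK\,Pg$ in
$\Omega$. Jensen's formula for $f\circ\Phi^{-1}$ now yields
$$
\sum_{z\in Z_f\cap\Omega}\Bigl(\log\frac1{|z|}-\frac{Ph(z)}2\Bigr)
\le CK\,Pg(0)=CK\,\ce_M(h).
$$
A zero with $Ph(z)\le\delta(z)$ lies in $\Omega$ and contributes at least
$\frac12\log(1/|z|)$. Thus $\|Z_f\|_M\le CK$.
\end{proof}

The converse needs three lemmas. The first is a version of the comparison
between area and half-plane capacity, cf.\ \cite{lln}.

\begin{lemma}\label{l2}
Let $u\ge0$ be superharmonic in $\Pi=B(0,4r)\cap\bc_+$, and let $u(w)\ge\im w$
on an open set $O\subset B(0,3r)\cap\bc_+$. Then
$$
u(w)\ge c\,r^{-2}m_2(O)\,\im w,\qquad w\in B(0,r)\cap\bc_+.
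$$
\end{lemma}

\begin{proof}
By scaling, take $r=1$. Let $Q\subset O$ be a finite union of closed squares.
Let $u_Q$ be the continuous function which equals $\im w$ on $Q$, vanishes on
$\partial\Pi$, and is harmonic in $\Pi\setminus Q$. This is the balayage of
$\im w$ onto $Q$. So $u_Q\le u$, and $u_Q=\int G_\Pi(\cdot,w')\,d\mu(w')$ with a
positive measure $\mu$ on $Q$. Since $|\nabla u_Q|=1$ inside $Q$,
$$
m_2(Q)\le\int_\Pi|\nabla u_Q|^2\,dm_2=2\pi\int u_Q\,d\mu
=2\pi\int\im w'\,d\mu(w').
$$
The conformal map $w\mapsto w/(16+w^2)$ of $\Pi$ onto $\bc_+$ shows that
$G_\Pi(w,w')\ge c\im w\,\im w'$ for $|w|,|w'|\le3$. Hence
$u(w)\ge c\,m_2(Q)\im w$ for $|w|<1$. Now let $Q$ exhaust $O$.
\end{proof}

Let $0<r<1$, and let $\nu$ be a probability measure on $\overline{\bd}_r$ with
\begin{equation}\label{rep}
\int\z^n\,d\nu(\z)=0,\qquad n=1,2,\dots
\end{equation}
Then $\int U\,d\nu=U(0)$ for every $U$ harmonic near $\overline{\bd}_r$. In
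particular, $\int P(\z,\xi)\,d\nu(\z)=1$ for all $\xi\in\bt$. For $0<|z|<1$ put
$$
V(z)=\log\frac1{|z|}-\int G(z,\z)\,d\nu(\z),\qquad
\varphi(z)=\frac{V(z)}{\log(1/|z|)}.
$$
The function $V$ is subharmonic in $\bd\setminus\{0\}$ and vanishes for $|z|>r$,
and $\varphi\le1$. With $\theta=1/(2a)$, define for $j,n\ge1$
\begin{gather*}
\Gamma_j=\{z:\varphi(z)>2^{-j}\},\qquad
\rho_j(\xi)=\min\{1,\dist(\xi,\Gamma_j)\},\\
h_n=\min_{1\le j\le n}2^{-\theta(n-j)}\rho_j.
\end{gather*}
Here $\rho_j=1$ if $\Gamma_j$ is empty. The functions $\rho_j$ and $h_n$ belong
to $\ch$, because $\Gamma_j\subset\overline{\bd}_r$.

\begin{lemma}\label{l3}
If $n\ge2$ and $z\in\Gamma_{n-1}$, then $Ph_n(z)\le C\delta(z)$.
\end{lemma}

\begin{proof}
We pass to $\bc_+$ by the map $w\mapsto e^{iw}$, which does not increase
distances. Write $z=e^{i(x_0+iy_0)}$, and for $k\ge0$ set
$$
r_k=2\cdot4^ky_0,\qquad
S_k=\sup\{\varphi(e^{iw}):\ w\in B(x_0,r_k)\cap\bc_+\}.
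$$
Then $2^{1-n}<S_0\le S_1\le\dots\le1$.

Fix $k$, and choose $j$ with $2^{1-j}\le S_k<2^{2-j}$. Note that $1\le j\le n$.
Let $\rho(x)$ be the distance from a real point $x$ to the set
$\{w:e^{iw}\in\Gamma_j\}$. This set meets $B(x_0,r_k)$, so
$\rho_j(e^{ix})\le\rho(x)<2r_k$ for $|x-x_0|<r_k$. Therefore the open set
$$
O=\{x+iy:\ |x-x_0|<r_k,\ 0<y<\rho(x)\}
$$
lies in $B(x_0,3r_k)$, and $\varphi(e^{iw})\le2^{-j}\le S_{k+1}/2$ on $O$. The
function
$$
u(w)=2\Bigl(\im w-\frac{V(e^{iw})}{S_{k+1}}\Bigr)
=2\im w\,\Bigl(1-\frac{\varphi(e^{iw})}{S_{k+1}}\Bigr)
$$
is superharmonic and nonnegative in $B(x_0,4r_k)\cap\bc_+$, and $u\ge\im w$ on
$O$. Lemma \ref{l2} gives
$$
\frac1{r_k^2}\int_{|x-x_0|<r_k}\rho_j(e^{ix})\,dx\le\frac{m_2(O)}{r_k^2}
\le C\Bigl(1-\frac{S_k}{S_{k+1}}\Bigr).
$$
We have $h_n\le(2^{2-n}/S_k)^\theta\rho_j$, and $1-t\le(1-t^\theta)/\theta$ for
$0<t\le1$. Hence
$$
\frac1{r_k^2}\int_{|x-x_0|<r_k}h_n(e^{ix})\,dx
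\le C2^{-n\theta}\bigl(S_k^{-\theta}-S_{k+1}^{-\theta}\bigr).
$$
The right-hand side telescopes in $k$, and so
$$
Ph_n(z)=\frac{y_0}\pi\int_{-\infty}^\infty
\frac{h_n(e^{ix})\,dx}{(x-x_0)^2+y_0^2}
\le Cy_0\,(2^nS_0)^{-\theta}\le C\log\frac1{|z|}.
$$
Since also $Ph_n\le1$, the lemma follows.
\end{proof}

\begin{lemma}\label{l4}
We have $\displaystyle\sum_{j\ge1}2^{-j}\ce_M(\rho_j)\le C\int M\,d\nu$.
\end{lemma}

\begin{proof}
For $s>0$ and $\xi\in\bt$ put
$$
F_s(\xi)=\int\min\Bigl\{1,\frac{M(\z)^2}{s^2}\Bigr\}P(\z,\xi)\,d\nu(\z).
$$
By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^\infty\!\!\int_\bt F_s\,dm\,ds=2\int M\,d\nu.
\end{equation}
Let $Y_{j,s}$ be the set of $\xi\in\bt$ with $\rho_j(\xi)<1/16$ and
$M((1-\rho_j(\xi))\xi)>s$. We are going to show that
\begin{equation}\label{weak}
m(Y_{j,s})\le C\,m\{F_s\ge c2^{-j}\}.
\end{equation}

Fix $\xi\in Y_{j,s}$, write $\rho=\rho_j(\xi)$, and choose
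$z\in\Gamma_j\cap B(\xi,2\rho)$. The segment $[z,z/|z|]$ lies in $B(\xi,4\rho)$.
Let $N=\lceil2a\rceil$. Take arcs $I_1,\dots,I_N\subset\bt\cap B(\xi,\rho)$
whose lengths and mutual distances are at least $c\rho$, and arbitrary points
$\xi_i\in I_i$. The Lagrange basis polynomials $\ell_1,\dots,\ell_N$ for these
nodes are bounded by $C$ on $B(\xi,4\rho)$. So the numbers
$$
c_i=\frac1{\log(1/|z|)}\int_{|z|}^1\re\ell_i(tz/|z|)\,\frac{dt}t
$$
satisfy $|c_i|\le C$ and $\sum_ic_i=1$. We claim that, for all $\z\in\bd$,
\begin{equation}\label{kernel}
\sum_ic_iP(\z,\xi_i)-\frac{G(z,\z)}{\log(1/|z|)}
\le C\Bigl(1+\frac{|\z-\xi|}\rho\Bigr)^{-N}\sum_iP(\z,\xi_i).
\end{equation}

If $|\z-\xi|<16\rho$, this is clear from $G\ge0$. Otherwise put
$R=|\z-\xi|/2\ge8\rho$ and consider
$$
k_\z(\eta)=\frac{(1-|\z|^2)\eta}{(\eta-\z)(1-\bar\z\eta)}
=\eta\,\frac{d}{d\eta}\log\frac{\eta-\z}{1-\bar\z\eta}.
$$
This function equals $P(\z,\eta)$ for $\eta\in\bt$, and
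$$
G(z,\z)=\int_{|z|}^1\re k_\z(tz/|z|)\,\frac{dt}t.
$$
For $|\eta-\xi|\le R$ both factors in the denominator of $k_\z$ have modulus at
least $R$. So $k_\z$ is analytic there, and
$|k_\z|\le8P(\z,\xi)\le16P(\z,\xi_1)$. Hermite's formula for the interpolation
error, with the contour $\partial B(\xi,R)$, gives
$$
\Bigl|k_\z(\eta)-\sum_iP(\z,\xi_i)\ell_i(\eta)\Bigr|
\le C\Bigl(\frac\rho R\Bigr)^NP(\z,\xi_1),\qquad\eta\in B(\xi,4\rho).
$$
Averaging over the segment $[z,z/|z|]$ with respect to $dt/t$ proves
\eqref{kernel}.

By \eqref{adm}, $s<M((1-\rho)\xi)\le A(2+|\z-\xi|/\rho)^aM(\z)$. As $N\ge2a$,
$$
\Bigl(1+\frac{|\z-\xi|}\rho\Bigr)^{-N}\le
C\min\Bigl\{1,\frac{M(\z)^2}{s^2}\Bigr\}.
$$
Integrate \eqref{kernel} against $\nu$. The left-hand side turns into
$\varphi(z)$, so
$$
2^{-j}<C\sum_iF_s(\xi_i).
$$
The points $\xi_i\in I_i$ were arbitrary. Hence $F_s\ge c2^{-j}$ on the whole of
one of the arcs $I_i$. Consequently, the Hardy--Littlewood maximal function of
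the indicator of $\{F_s\ge c2^{-j}\}$ is bounded below on $Y_{j,s}$ by a
positive constant. The weak type inequality gives \eqref{weak}.

It follows that $\sum_j2^{-j}m(Y_{j,s})\le C\int_\bt F_s\,dm$. Integrating in
$s$ and using \eqref{fub}, we obtain the required bound for the parts of the
integrals $\ce_M(\rho_j)$ taken over $\{\rho_j<1/16\}$. On the remaining parts
the integrand is at most $C\inf M\le C\int M\,d\nu$, by \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}: sufficiency]
Let $Z$ be nonempty and $\|Z\|_M<\infty$. Constant test functions show that
$\|Z\|_M>0$ and that $Z\cap\bd_r$ is finite for each $r<1$. Let $B_r$ be the
Blaschke product with the zeros $Z\cap\bd_r$, and put $b_r=B_r/B_r(0)$.

Take any probability measure $\nu$ on $\overline{\bd}_r$ satisfying \eqref{rep}.
By \eqref{doub} and the choice of $\theta$,
$$
\ce_M(h_n)\le A\sum_{j=1}^n2^{(n-j)/2}\ce_M(\rho_j).
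$$
Using Lemma \ref{l3}, \eqref{scaled} and Lemma \ref{l4}, we obtain
\begin{align*}
\int\log|b_r|\,d\nu&=\sum_{z\in Z\cap\bd_r}V(z)
\le\sum_{n\ge2}2^{2-n}\sum_{z\in Z\cap\Gamma_{n-1}}\log\frac1{|z|}\\
&\le C\|Z\|_M\sum_{n\ge2}2^{-n}\ce_M(h_n)
\le C\|Z\|_M\sum_{j\ge1}2^{-j}\ce_M(\rho_j)\\
&\le C_1\|Z\|_M\int M\,d\nu.
\end{align*}
Put $K=2C_1\|Z\|_M$ and $\psi=KM-\log|b_r|$. Then $\int\psi\,d\nu>0$ for every
such $\nu$.

The real continuous functions on $\overline{\bd}_r$ which are everywhere less
than $\psi$ form a nonempty open convex set. Suppose that it contains no
function $\re Q$, where $Q$ is a polynomial with $Q(0)=0$. By the Hahn--Banach
theorem, there is a nonzero real measure $\nu$ which annihilates all these
functions and is negative on the convex set. The set is stable under subtraction
of positive functions, so $\nu\ge0$. After normalization, $\nu$ is a probability
measure satisfying \eqref{rep}. But $\int\psi\,d\nu\le0$ by monotone
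convergence, a contradiction.

Thus $\re Q<\psi$ for some such $Q$. The function $f_r=b_re^Q$ has the zeros
$Z\cap\bd_r$, equals $1$ at the origin, and satisfies $\log|f_r|\le KM$ on
$\overline{\bd}_r$. By Montel's theorem, $f_r$ converges locally uniformly to
some $f$ along a sequence $r\to1$. We have $f(0)=1$ and $\log|f|\le KM$, and
$Z_f=Z$ by Hurwitz's theorem.
\end{proof}

For the rest of this section $M=\delta^{-p}d_E^{-q}$. The constants may now
depend also on the weight.

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\psi=\omega/\delta=\delta^\ep/W$, and let $a$ be the exponent in
\eqref{adm} for $W$. For $0<t<\sup\psi$ the set $U_t=\{\psi>t\}$ is relatively
compact in $\bd$, so $h_t=\min\{1,\dist(\cdot,U_t)\}$ belongs to $\ch$. If
$z\in U_t$, $\xi\in\bt$ and $0<\rho\le\min\{1,|\xi-z|\}$, then \eqref{adm} gives
\begin{equation}\label{psi}
\psi((1-\rho)\xi)\ge c\Bigl(\frac\rho{\delta(z)}\Bigr)^\ep
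\Bigl(\frac\rho{|\xi-z|}\Bigr)^a\,t.
\end{equation}
Let $\eta=\ep/(a+\ep)$ and $\rho=C\delta(z)^\eta|\xi-z|^{1-\eta}$, with $C$
large. Either $\rho>\min\{1,|\xi-z|\}$, or $(1-\rho)\xi\in U_t$ by \eqref{psi}.
In both cases $h_t(\xi)\le\rho$. Hence
$$
Ph_t(z)\le C\delta(z)^{1+\eta}\int_\bt\frac{dm(\xi)}{|\xi-z|^{1+\eta}}
\le C\delta(z),\qquad z\in U_t.
$$
By Theorem \ref{t1} and \eqref{scaled},
$\sum_{z\in Z_f\cap U_t}\delta(z)\le CK\ce_M(h_t)$.

Given $\xi$, choose $z\in U_t$ with $|\xi-z|\le2h_t(\xi)$. For
$h_t(\xi)/2\le\rho\le h_t(\xi)$, \eqref{psi} gives $\psi((1-\rho)\xi)\ge ct$.
Also $M((1-h_t(\xi))\xi)\le CM((1-\rho)\xi)$ for these $\rho$. Therefore
$$
\ce_M(h_t)\le C\int_\bt\int_0^1
\bigl(M\mathbf 1_{\{\psi\ge ct\}}\bigr)((1-\rho)\xi)\,\frac{d\rho}\rho\,dm(\xi).
$$
Integration in $t$ yields
$\sum_{z\in Z_f}\omega(z)\le CK\int_\bd M\psi\,\delta^{-1}dm_2$. The Jacobian of
polar coordinates is harmless here, since $M\psi$ is comparable to a constant on
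$\bd_{1/2}$. This is \eqref{weight}.

For the second claim, let $Z^*$ consist of the points
$$
z_{k,l}=(1-2^{-k})e^{2\pi il/2^k},\qquad k\ge1,\quad0\le l<2^k,
$$
taken with multiplicities $\lceil M(z_{k,l})\rceil\asymp M(z_{k,l})$. Fix
$h\in\ch$, and consider the points with $Ph(z_{k,l})\le2^{-k}$. Lemma \ref{l1},
applied to $d_E^{-q}$, shows that
$$
M(z_{k,l})\le C(2^kh(\xi))^pM((1-h(\xi))\xi),\qquad\xi\in X(z_{k,l}),
$$
and that $m(X(z_{k,l}))\ge2^{-k-2}$. For fixed $k$, the sets $X(z_{k,l})$ have
bounded overlap, and $2^kh\le16$ on them. So the sum of $2^{-k}M(z_{k,l})$ over
these points is at most
$$
C\int_\bt M((1-h(\xi))\xi)\sum_{k:\,2^kh(\xi)\le16}(2^kh(\xi))^p\,dm(\xi)
\le C\ce_M(h).
$$
Thus $\|Z^*\|_M<\infty$, and $Z^*$ is a zero sequence by Theorem \ref{t1}. Both
$\omega$ and $M$ are comparable to constants on Whitney squares. Hence
$\sum_{z\in Z^*}\omega(z)\asymp\int_\bd\omega M\delta^{-2}\,dm_2$.
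\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For all real $\alpha,\beta$, the sum of $\delta^\alpha d_E^\beta$ over $Z^*$ is
comparable to $\int_\bd\delta^{\alpha-p-2}d_E^{\beta-q}\,dm_2$. This integral is
finite exactly when $\alpha>p+1$ and $\alpha+\beta>p+q$. If $\alpha+\beta<1$,
the series diverges for a suitable Blaschke product with zeros on a radius
ending in $E$. So the three conditions are necessary.

If they hold and $\alpha+\beta>1$, Theorem \ref{t2} applies. It remains to treat
the case $\alpha+\beta=1>p+q$. Choose $\gamma>1$ with $\gamma p+q<1$. For
$0<\tau,\eta\le1$ put $h=\max\{\eta,\tau(d_E/2)^\gamma\}$. Then
$$
\ce_M(h)\le C\tau^{-p}\int_\bt d_E^{-\gamma p-q}\,dm\le C\tau^{-p}.
$$
We have $d_E(\xi)^\gamma\le C(d_E(z)+|\xi-z|^\gamma)$ and
$\int_\bt|\xi-z|^{\gamma-2}dm(\xi)\le C$. It follows that
$Ph(z)\le\eta+C\tau(d_E(z)+\delta(z))$. Apply Theorem \ref{t1} with
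\eqref{scaled}, and let $\eta\to0$:
$$
\sum_{z\in Z_f:\ \delta(z)\ge\tau d_E(z)}\delta(z)\le CK\tau^{-p}.
$$
Now $\delta^\alpha d_E^\beta=\delta\,(\delta/d_E)^{\alpha-1}$ and $\alpha-1>p$.
Summation over $\tau=2^{-k}$ finishes the proof.
\end{proof}

\section{Applications to complex Jacobi matrices}\label{s2}

Let $J$ be the tridiagonal operator on $\ell^2(\mathbb N)$ with complex entries
$J_{n+1,n}=a_n$, $J_{n,n}=b_n$, $J_{n,n+1}=c_n$. The choice $a_n=c_n=1$, $b_n=0$
gives the free operator $J_0$. We assume that $J-J_0$ belongs to the Schatten
class $\css_p$, whose norm is $\|\cdot\|_p$. Let $\sigma_d(J)$ be the sequence
of eigenvalues of $J$ outside $[-2,2]$, counted with algebraic multiplicity, and
put
$$
\Delta(\lambda)=\dist(\lambda,[-2,2]),\qquad
L(\lambda)=\frac{\dist(\lambda,\{-2,2\})}{\Delta(\lambda)}\ge1.
$$
Hansmann \cite{ha} proved that
\begin{equation}\label{hans}
\sum_{\lambda\in\sigma_d(J)}\Delta(\lambda)^p\le\|J-J_0\|_p^p,\qquad p\ge1.
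\end{equation}
Improving the eigenvalue bound of \cite{bgk1}, Hansmann--Katriel \cite{hk}
estimated the sum of $\Delta(\lambda)^{p+\ep}|\lambda^2-4|^{-1/2}$ for $p>1$.
B\"ogli--\v Stampach \cite{bs} showed that one cannot take $\ep=0$ there.

The strongest known bound is due to B\"ogli--Petpradittha \cite{bp1}, who work
with two-sided matrices. For $p\ge3/2$ and non-increasing $F\ge0$ it reads
\begin{equation}\label{lt}
\sum_{\lambda\in\sigma_d(J)}\frac{\Delta(\lambda)^p}{|\lambda^2-4|^{1/2}}\,
F(\log L(\lambda))\le C_p\Bigl(F(0)+\int_0^\infty F\Bigr)\|J-J_0\|_p^p.
\end{equation}
They also show that the integrability of $F$ is needed. The restriction
$p\ge3/2$ comes from a convexity argument, which goes back to \cite{flls,gk}.
An early version of \cite{bp2} announced a way around it for Schr\"odinger
operators; that preprint is now devoted to a counterexample, and we do not use
it. Theorem \ref{t1} allows us to fill the range $1<p<3/2$.

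\begin{theorem}\label{t4}
Inequality \eqref{lt} holds for $1<p<2$ and every non-increasing function
$F:[0,\infty)\to[0,\infty)$.
\end{theorem}

The point is to apply Theorem \ref{t1} with a majorant which depends on the
individual entries of $J$. In this section constants depend only on $p$, and we
assume $J\ne J_0$. We use the following standard facts; see \cite{gok,si} for
regularized determinants.

\begin{itemize}
\item[--] Let $\lambda=z+1/z$, $z\in\bd$, and $R=(J_0-\lambda)^{-1}$. The
function $f(z)=\det_2(I+(J-J_0)R)$ is analytic in $\bd$, and $f(0)=1$. Its zeros
correspond to $\sigma_d(J)$, with multiplicities.
\item[--] Let $v_n$ be the largest modulus of the entries of $J-J_0$ in the
$n$-th row and column, and let $D=\operatorname{diag}(v_n)$. Then
$\sum v_n^p\le C\|J-J_0\|_p^p$. As observed in \cite{hk},
$J-J_0=D^{1/2}UD^{1/2}$ with $\|U\|\le3$. Hence $f(z)=\det_2(I+T)$, where
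$T=UD^{1/2}RD^{1/2}$.
\item[--] Put $\delta=\delta(z)$ and $d=d(z)=|1-z^2|\ge\delta$. Then
$|\lambda^2-4|^{1/2}=d/|z|$ and $\Delta(\lambda)\asymp\delta d/|z|$. For
$|z|\ge1/2$ we have $L(\lambda)\asymp d/\delta$.
\end{itemize}

Fix $\kappa=(1+p)/2$, so that $1<\kappa<p<2$, and let
$\psi(s)=\min\{s^\kappa,s^2\}$.

\begin{lemma}\label{l5}
We have $\log|f|\le CM$, where
$$
M(z)=\delta(z)\sum_n\psi\Bigl(\frac{v_n}{\delta(z)d(z)}\Bigr).
$$
The function $M$ is admissible with $A=4$ and $a=3$.
\end{lemma}

\begin{proof}
The $n$-th term of $M$ is
$\min\{v_n^\kappa\delta^{1-\kappa}d^{-\kappa},\,v_n^2\delta^{-1}d^{-2}\}$. With
$\Lambda=1+|z-\z|/\delta(z)$ we have $\delta(\z)\le\Lambda\delta(z)$ and
$d(\z)\le2\Lambda d(z)$. This gives the second claim.

The spectral measure of $J_0$ at the basis vector $e_n$ is the image of
$\frac2\pi\sin^2(nt)\,dt$ on $[0,\pi]$ under $t\mapsto2\cos t$. Further,
$$
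|\lambda-2\cos t|=|e^{it}-z|\,|e^{-it}-z|/|z|,
$$
and one of the two factors is at least $d/2$. So, for $s\in\{\kappa,2\}$,
\begin{equation}\label{diag}
\langle|R|^se_n,e_n\rangle\le Cd^{-s}\int_\bt\frac{dm(\xi)}{|\xi-z|^s}
\le\frac{C\delta}{(\delta d)^s}.
\end{equation}
The operator $R$ is normal. Let $X=\operatorname{diag}(x_n)\ge0$. H\"older's
inequality and the Araki--Lieb--Thirring trace inequality \cite{ar} give
\begin{equation}\label{alt}
\begin{split}
\|X^{1/2}RX^{1/2}\|_s^s&\le\tr(X^{1/2}|R|X^{1/2})^s
\le\tr(X^{s/2}|R|^sX^{s/2})\\
&\le C\delta\sum_n\Bigl(\frac{x_n}{\delta d}\Bigr)^s.
\end{split}
\end{equation}

Split $D=D_1+D_2$, where $D_1$ keeps the entries $v_n>\delta d$ and $D_2$ the
others. Put $T_1=UD_1^{1/2}RD_1^{1/2}$ and $T_2=T-T_1$. By \eqref{alt},
$$
\|T_1\|_\kappa^\kappa+\|D_2^{1/2}RD_2^{1/2}\|_2^2\le CM(z).
$$
By \eqref{diag} with $s=2$,
$$
\|D_2^{1/2}RD_1^{1/2}\|_2^2\le\delta d\sum_{v_n>\delta d}v_n\|Re_n\|^2
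\le C\delta\sum_{v_n>\delta d}\frac{v_n}{\delta d}\le CM(z).
$$
The other mixed term is estimated in the same way, after taking adjoints. Thus
$\|T_2\|_2^2\le CM(z)$.

The function $\Psi(s)=(1+s^2)^{\kappa/2}-1$ is increasing, convex and comparable
to $\psi$ on $[0,\infty)$. For complex $\mu$,
$$
\log|(1+\mu)e^{-\mu}|\le\min\{|\mu|^2/2,\,2|\mu|\}\le C\Psi(|\mu|).
$$
Let $\mu_j$ be the eigenvalues of $T$, and let $s_j$ denote singular values. By
Weyl's inequality \cite[Ch.~1]{si} and $s_{2j-1}(T)\le s_j(T_1)+s_j(T_2)$,
\begin{align*}
\log|f(z)|&\le C\sum_j\Psi(|\mu_j|)\le C\sum_j\Psi(s_j(T))\\
&\le C\bigl(\|T_1\|_\kappa^\kappa+\|T_2\|_2^2\bigr)\le CM(z).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $0<t,\tau\le1$. Put $h(\xi)=t$ if $d(\xi)<t$, and $h(\xi)=\tau t$ otherwise.
Note that $m\{d<x\}\le Cx$. If $d(z)\ge2t$, then $|\xi-z|\ge t/2$ whenever
$d(\xi)<t$, and so $Ph(z)\le\tau t+C\delta(z)$. Lemma \ref{l5}, Theorem \ref{t1}
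and \eqref{scaled} give
$$
\sum_{z\in Z_f:\ d(z)\ge2t,\ \delta(z)\ge\tau t}\delta(z)\le C\ce_M(h).
$$
At the point $(1-h(\xi))\xi$ we have $\delta=h(\xi)$ and
$d\ge\max\{h(\xi),d(\xi)/2\}$. Splitting $\bt$ into the sets $\{d<t\}$ and
$\{2^kt\le d<2^{k+1}t\}$, we obtain
$$
\ce_M(h)\le Ct^2\sum_n\Bigl(\psi\Bigl(\frac{v_n}{t^2}\Bigr)
+\tau\sum_{k\ge0}2^k\psi\Bigl(\frac{v_n}{2^k\tau t^2}\Bigr)\Bigr).
$$
Multiply by $t^{2p-3}$ and integrate over $0<t<1$. Since $\kappa<p<2$, we have
$\int_0^\infty t^{2p-1}\psi(b/t^2)\,dt=Cb^p$ for $b\ge0$. Since $p>1$, the
resulting series in $k$ converges. A zero with $\delta(z)\ge\tau d(z)$ is
counted for all $t\le d(z)/2$. Therefore
\begin{equation}\label{cone}
\sum_{z\in Z_f:\ \delta(z)\ge\tau d(z)}\delta(z)\,d(z)^{2p-2}
\le C\tau^{1-p}\|J-J_0\|_p^p.
\end{equation}

Consider the eigenvalues with $|z|\ge1/2$ and $k\le\log L(\lambda)<k+1$, where
$k\ge0$ is an integer. For them $\delta/d\asymp e^{-k}$, and
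$$
\frac{\Delta(\lambda)^p}{|\lambda^2-4|^{1/2}}\asymp\delta^pd^{p-1}
\asymp e^{-k(p-1)}\,\delta\,d^{2p-2}.
$$
By \eqref{cone} with $\tau=ce^{-k}$, they contribute at most
$CF(k)\|J-J_0\|_p^p$ to \eqref{lt}. We sum over $k$, using
$\sum_kF(k)\le F(0)+\int_0^\infty F$. For $|z|<1/2$ we have $|\lambda^2-4|>1$,
so the remaining eigenvalues contribute at most $F(0)\|J-J_0\|_p^p$ by
\eqref{hans}.
\end{proof}

In particular, for every $p>1$ the series
$\sum\dist(\lambda,\{-2,2\})^{p-1/2}$ converges over any set of eigenvalues on
which $L$ is bounded. This is the exponent of the self-adjoint Lieb--Thirring
inequality.

The endpoint $p=1$ is not settled here. Our constant blows up as $p\to1$, and
we do not know whether \eqref{lt} holds for trace class perturbations.

\begin{thebibliography}{99}

\bibitem{am} E. Amar, Nevanlinna classes for non radial weights in the unit
disc. Applications, preprint, 2017.

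\bibitem{ar} H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys.
19 (1990), 167--170.

\bibitem{bp1} S. B\"ogli, S. Petpradittha, Optimal Lieb--Thirring type
inequalities for Schr\"odinger and Jacobi operators with complex potentials,
arXiv:2510.02288.

\bibitem{bp2} S. B\"ogli, S. Petpradittha, On the discrete spectrum of
non-selfadjoint operators: a counterexample, arXiv:2602.02359.

\bibitem{bs} S. B\"ogli, F. \v Stampach, On Lieb--Thirring inequalities for
one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators,
arXiv:2004.09794.

\bibitem{bgk1} A. Borichev, L. Golinskii, S. Kupin, A Blaschke-type condition
and its application to complex Jacobi matrices, Bull. Lond. Math. Soc. 41
(2009), 117--123.

\bibitem{bgk2} A. Borichev, L. Golinskii, S. Kupin, On zeros of analytic
functions satisfying non-radial growth conditions, Rev. Mat. Iberoam. 34 (2018),
1153--1176.

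\bibitem{fg1} S. Favorov, L. Golinskii, A Blaschke-type condition for analytic
and subharmonic functions and application to contraction operators, Amer. Math.
Soc. Transl. 226 (2009), 37--47.

\bibitem{fg2} S. Favorov, L. Golinskii, Blaschke-type conditions for analytic
and subharmonic functions in the unit disk: local analogs and inverse problems,
Comput. Methods Funct. Theory 12 (2012), 151--166.

\bibitem{fg3} S. Favorov, L. Golinskii, On a Blaschke-type condition for
subharmonic functions with two sets of singularities on the boundary,
arXiv:1901.02762.

\bibitem{flls} R. Frank, A. Laptev, E. Lieb, R. Seiringer, Lieb--Thirring
inequalities for Schr\"odinger operators with complex-valued potentials, Lett.
Math. Phys. 77 (2006), 309--316.

\bibitem{gok} I. Gohberg, M. Krein, Introduction to the theory of linear
nonselfadjoint operators, AMS, Providence, 1969.

\bibitem{gk} L. Golinskii, S. Kupin, Lieb--Thirring bounds for complex Jacobi
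matrices, Lett. Math. Phys. 82 (2007), 79--90.

\bibitem{ha} M. Hansmann, An eigenvalue inequality and its application to
Schr\"odinger operators with complex potentials, Lett. Math. Phys. 98 (2011),
79--95.

\bibitem{hk} M. Hansmann, G. Katriel, Inequalities for the eigenvalues of
non-selfadjoint Jacobi operators, Complex Anal. Oper. Theory 5 (2011), 197--218.

\bibitem{kh} B. N. Khabibullin, Zero (sub)sets for spaces of holomorphic
functions and (sub)harmonic minorants, arXiv:math/0412359.

\bibitem{khkh} B. N. Khabibullin, F. B. Khabibullin, Necessary and sufficient
conditions for zero subsets of holomorphic functions, arXiv:2012.12660.

\bibitem{ko} B. Korenblum, An extension of the Nevanlinna theory, Acta Math. 135
(1975), 187--219.

\bibitem{lln} S. Lalley, G. Lawler, H. Narayanan, A geometric interpretation of
half-plane capacity, Electron. Commun. Probab. 14 (2009), 566--571.

\bibitem{lu} D. Luecking, Zero sequences for Bergman spaces, Complex Variables
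Theory Appl. 30 (1996), 345--362.

\bibitem{ma} V. Maz'ya, Sobolev spaces, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{se} K. Seip, An extension of the Blaschke condition, J. London Math.
Soc. (2) 51 (1995), 545--558.

\bibitem{sh} F. A. Shamoyan, Zeros of functions analytic in the disk and growing
near the boundary, Izv. Akad. Nauk Armyan. SSR Ser. Mat. 18 (1983), 15--27.

\bibitem{shr} F. A. Shamoyan, E. G. Rodikova, On characterization of zero sets
of the weighted class of analytic functions in a disc, Vladikavkaz. Mat. Zh. 16
(2014), no.~3, 64--75.

\bibitem{si} B. Simon, Trace ideals and their applications, 2nd ed., AMS,
Providence, 2005.

\end{thebibliography}

\end{document}
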